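\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\dbar}{\overline\partial}
\newcommand{\pa}{\partial}
\newcommand{\ov}{\overline}
\newcommand{\sm}{\setminus}
\newcommand{\var}{\varphi}
\newcommand{\dist}{\operatorname{dist}}

\title[A short proof of weighted Sobolev estimates]{A short proof of the weighted Sobolev $L^p$ estimates for homotopy operators on strictly pseudoconvex domains with $C^2$ boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Z.~Shi's weighted Sobolev estimates for Gong's $\dbar$ homotopy operators on a bounded strictly pseudoconvex domain with $C^2$ boundary. One kernel estimate covers all form degrees, all orders $k\geq1$ and all $1<p<\infty$. By freezing the Leray map at a nearest boundary point, we reduce this estimate to the local integrability of $|w_1|^{-a}|w|^{2-2n}$ in $\C^n$ for $a<2$.
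\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper is about the boundary regularity of integral solutions of the $\dbar$-equation on a bounded strictly pseudoconvex domain $D\subset\C^n$ whose boundary $bD$ is only $C^2$. Put $d(z)=\dist(z,bD)$ for $z\in\C^n$. Given an integer $k\geq0$, $1<p<\infty$ and $0<\beta<1$, the \emph{weighted Sobolev space} $W^{k,p}_\beta(D)$ consists of those $u\in W^{k,p}(D)$ for which
\begin{equation}\label{norm}
 \|u\|_{W^{k,p}_\beta(D)}=\sum_{|\alpha|\leq k+1}\|d^{1-\beta}\pa^\alpha u\|_{L^p(D)}
\end{equation}
is finite. This condition is a substitute for having $k+\beta$ derivatives in $L^p$. Here $\pa^\alpha$ is a derivative in the $2n$ real variables, and norms of forms are taken coefficientwise.

The expected gain for $\dbar$ on such domains is half a derivative. For smooth boundaries, Greiner and Stein \cite{GS} and Chang \cite{Ch} established this gain for the canonical solution in $L^p$ Sobolev spaces. In H\"older spaces it was obtained with integral formulas by Henkin and Romanov \cite{HR} for continuous data. Siu \cite{Siu} and Lieb and Range \cite{LR} treated $C^k$ data, under smoothness assumptions on $bD$ that grow with $k$.

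Gong \cite{Go} showed that a $C^2$ boundary is enough for higher order H\"older estimates. For $(0,q)$-forms with $\var,\dbar\var\in C^1(\ov D)$ he proved the homotopy formulas
\begin{equation}\label{homotopy}
 \var=\dbar H_q\var+H_{q+1}\dbar\var\quad(q\geq1),\qquad
 \var=H_0\var+H_1\dbar\var\quad(q=0).
\end{equation}
The operators $H_q$, recalled in Section 2, are built from a Leray map $W$ and from the commutator $[\dbar,E]$ of $\dbar$ with an extension operator, a device due to Peters \cite{Pe}. Our aim is a simple proof of the following estimates for them.

\begin{thm}\label{main}
Let $D\subset\C^n$ be a bounded strictly pseudoconvex domain with $C^2$ boundary. Let $k\geq1$ be an integer, let $1<p<\infty$, and let $\var\in W^{k,p}(D)$ be a $(0,q)$-form, not necessarily $\dbar$-closed.
\begin{enumerate}
\item[(i)] If $q\geq1$ and $0<\beta<\frac12$, then $H_q\var\in W^{k,p}_\beta(D)$ and
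\[ \|H_q\var\|_{W^{k,p}_\beta(D)}\leq C\|\var\|_{W^{k,p}(D)}. \]
\item[(ii)] If $q=0$ and $0<\beta<1$, then $H_0\var\in W^{k-1,p}_\beta(D)$ and
\[ \|H_0\var\|_{W^{k-1,p}_\beta(D)}\leq C\|\var\|_{W^{k,p}(D)}. \]
\end{enumerate}
The constants $C$ do not depend on $\var$.
\end{thm}

This contains all four parts of the main theorem of Shi \cite[Theorem 1.1]{Shi}, where $p>2n$ is assumed when $k\geq2$.

\begin{cor}\label{solve}
If $q\geq1$ and $\dbar\var=0$ in Theorem \ref{main}, then $u=H_q\var$ solves $\dbar u=\var$ and lies in $W^{k,p}_\beta(D)$ for every $0<\beta<\frac12$.
\end{cor}

The proof in \cite{Shi} integrates by parts in two stages and needs bounds for the higher $\zeta$-derivatives of $W$ and of certain boundary coordinates. The closest later work, and the simplest approach known to us, is that of Shi and Yao \cite{SY1}. They saw that no integration by parts is needed. All derivatives can be left on the kernel and compensated by the vanishing of $[\dbar,E]\var$ at $bD$, which for regular data is a Hardy inequality \cite[Remark 4.2]{SY1}. We take this idea from them. To estimate the kernel, they localize, introduce nonlinear boundary coordinates, bound model integrals region by region, and apply H\"older's inequality with auxiliary powers of $d$. For a variant of $H_q$ this gives a full half derivative, for all $1<p<\infty$. We do not recover that endpoint, and we do not claim the range of $p$ in Theorem \ref{main} as new. Weighted kernel estimates of the same kind underlie the later papers \cite{SY2,Y1,Y2}.

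Our contribution is to replace all four steps of that kernel estimate by one observation. Write $\Phi(z,\zeta)=W(z,\zeta)\cdot(\zeta-z)$. Once the weights are absorbed, every kernel to be estimated is dominated by $|\Phi|^{-a}|\zeta-z|^{2-2n}$, with $a=\frac32+\beta$ in (i) and $a=1+\beta$ in (ii). Freezing $W$ at a boundary point changes $\Phi$ by $O(|\zeta-z|^2)=O(|\Phi|)$. After a unitary change of variables, the kernel is therefore dominated \emph{globally} by $|w_1|^{-a}|w|^{2-2n}$. This function is locally integrable for $a<2$, which is exactly the stated range of $\beta$. Comparing $\Phi$ with its linear part modulo $|\zeta-z|^2$ is familiar from the study of boundary quasi-distances (see for example \cite{LS}). Deducing $L^p$ bounds from integrability in each variable is classical for $\dbar$, going back to Kerzman \cite{Ke} and {\O}vrelid \cite{Ov}.

Section 2 recalls the operators and proves the Hardy inequality. Section 3 contains the kernel estimate and the proofs of part (i) and the corollary, and Section 4 proves part (ii). Apart from the constructions of $E$ and $W$, which define the operators, the only substantial result quoted in the proof of Theorem \ref{main} is the Calder\'on--Zygmund inequality. The letters $c,C$ denote positive constants independent of $\var$, $z$ and $\zeta$.

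\section{Homotopy operators on Sobolev spaces}

We begin with the Leray map. The following is the part of Gong's construction that we use; for the classical Henkin--Ram\'{\i}rez map these properties were known before.

\begin{prop}[{\cite[Section 5]{Go}}]\label{leray}
There are a bounded neighborhood $U$ of $\ov D$, a $C^2$ defining function $\rho$ of $D$ near $\ov U$, a number $\varepsilon>0$, and a $\C^n$-valued $C^1$ map $W(z,\zeta)$, defined near $X=\ov D\times(\ov U\sm D)$ and holomorphic in $z$, such that $\Phi=\sum_iW_i(z,\zeta)(\zeta_i-z_i)$ has the following properties on $X$.
\begin{enumerate}
\item[(a)] $\Phi(z,\zeta)\neq0$ for $z\neq\zeta$.
\item[(b)] For $|\zeta-z|<\varepsilon$ one has $\Phi=FM$, where $M$ is continuous and nowhere zero, and $\operatorname{Re}F\geq\rho(\zeta)-\rho(z)+c|\zeta-z|^2$.
\end{enumerate}
\end{prop}

Since $X$ is compact, $W$ is Lipschitz on $X$. Also $\rho(\zeta)-\rho(z)\geq c(d(z)+d(\zeta))$ on $X$. Using (b) for $|\zeta-z|\leq\varepsilon/2$, (a) for $|\zeta-z|\geq\varepsilon/2$, and compactness, we get
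\begin{equation}\label{phi}
 c\bigl(d(z)+d(\zeta)+|\zeta-z|^2\bigr)\leq|\Phi(z,\zeta)|\leq C|\zeta-z|\qquad\text{on }X.
\end{equation}
By Cauchy's estimates, each $z$-derivative of $W$, $\pa_{\ov\zeta}W$ and $\Phi$ is bounded on $X$. So if $A$ is a polynomial in the components of $W$ and $\pa_{\ov\zeta}W$, and $j\geq1$ is an integer, then
\begin{equation}\label{der}
 |\pa_z^\alpha(A\Phi^{-j})|\leq C_\alpha|\Phi|^{-j-|\alpha|}\qquad\text{on }D\times(\ov U\sm D).
\end{equation}

Let $E$ be Stein's extension operator \cite[Chapter VI]{St}, multiplied by a fixed function in $C_c^\infty(U)$ equal to $1$ near $\ov D$, and applied to forms coefficientwise. It satisfies $Eg=g$ on $D$ and is bounded from $W^{m,p}(D)$ to $W^{m,p}(\C^n)$ for every integer $m\geq0$. Hence the commutator $[\dbar,E]\var=\dbar E\var-E\dbar\var$ satisfies
\begin{equation}\label{comm}
 [\dbar,E]\var=0\ \text{ on }D,\qquad
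 \|[\dbar,E]\var\|_{W^{k-1,p}(\C^n)}\leq C\|\var\|_{W^{k,p}(D)}.
\end{equation}

Put $\omega_0=\sum_i(\ov\zeta_i-\ov z_i)\,d\zeta_i$ and $\omega_1=\sum_iW_i\,d\zeta_i$. With $\dbar$ acting in both variables, the Cauchy--Fantappi\`e kernels are
\begin{gather}
 \Omega^0=\frac{\omega_0\wedge(\dbar\omega_0)^{n-1}}{(2\pi i)^n|\zeta-z|^{2n}},\qquad
 \Omega^W=\frac{\omega_1\wedge(\dbar\omega_1)^{n-1}}{(2\pi i)^n\Phi^n},\label{ker1}\\
 \Omega^{0,W}=\sum_{j=1}^{n-1}\frac{\omega_0\wedge\omega_1\wedge(\dbar\omega_0)^{n-1-j}\wedge(\dbar\omega_1)^{j-1}}{(2\pi i)^n|\zeta-z|^{2n-2j}\Phi^j}.\label{ker2}
\end{gather}
These agree with the expressions in \cite{Go,Shi}, where the terms in which $\dbar$ falls on a denominator vanish because $\omega_0\wedge\omega_0=\omega_1\wedge\omega_1=0$. A subscript $0,q$ denotes the component of type $(0,q)$ in $z$. The homotopy operators are
\begin{align}
 H_q\var&=\int_U\Omega^0_{0,q-1}\wedge E\var+\int_{U\sm\ov D}\Omega^{0,W}_{0,q-1}\wedge[\dbar,E]\var,\qquad 1\leq q\leq n,\label{Hq}\\
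 H_0\var&=\int_{U\sm\ov D}\Omega^W_{0,0}\wedge[\dbar,E]\var,\label{H0}
\end{align}
and $H_q=0$ for $q>n$.

To exploit the vanishing in \eqref{comm} we use the classical Hardy inequality, whose proof we include.

\begin{lemma}\label{hardy}
Let $m\geq0$ be an integer and $1<p<\infty$. If $f\in W^{m,p}(\C^n)$ vanishes on $D$, then
$\|d^{-m}f\|_{L^p(U\sm\ov D)}\leq C\|f\|_{W^{m,p}(\C^n)}$.
\end{lemma}

\begin{proof}
We may assume $m\geq1$. Let $\nu$ be the outer unit normal of $bD$. For small $\delta>0$, the map $(x,s)\mapsto x+s\nu(x)$ is a $C^1$ diffeomorphism of $bD\times(-\delta,\delta)$ onto $\{d<\delta\}$, its Jacobian is bounded above and below, and $d(x+s\nu(x))=|s|$. The estimate is trivial on $\{d\geq\delta\}$.

Smooth approximation of $f$ and Fubini's theorem show that, for almost every $x\in bD$, the function $h(s)=f(x+s\nu(x))$ lies in $W^{m,p}(-\delta,\delta)$ and $|h^{(m)}(s)|\leq C|\nabla^mf(x+s\nu(x))|$. Since $h=0$ for $s<0$, Taylor's formula gives $s^{-m}|h(s)|\leq\int_0^1|h^{(m)}(ts)|\,dt$ for $0<s<\delta$. By Minkowski's inequality,
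\[
 \|s^{-m}h\|_{L^p(0,\delta)}\leq\Bigl(\int_0^1t^{-1/p}\,dt\Bigr)\|h^{(m)}\|_{L^p(0,\delta)}.
\]
Raise this to the power $p$ and integrate over $x\in bD$.
\end{proof}

\section{Estimates for \texorpdfstring{$H_q$}{Hq}}

The next lemma is the only kernel integral we need.

\begin{lemma}\label{key}
Let $a<2$ and $G_a(z,\zeta)=|\Phi(z,\zeta)|^{-a}|\zeta-z|^{2-2n}$. Then for $1<p<\infty$ the integral operator with kernel $G_a$ is bounded from $L^p(U\sm\ov D)$ to $L^p(D)$.
\end{lemma}

\begin{proof}
As $\Phi$ is bounded, we may assume $0\leq a<2$. Fix $z\in D$, choose $z^*\in bD$ with $|z-z^*|=d(z)$, and put $v=W(z,z^*)$. By \eqref{phi}, $|v|\,d(z)\geq|\Phi(z,z^*)|\geq c\,d(z)$, so $|v|\geq c$. Every $\zeta\in U\sm\ov D$ satisfies $|\zeta-z^*|\leq|\zeta-z|+d(z)\leq2|\zeta-z|$. Since $W$ is Lipschitz, \eqref{phi} gives
\begin{equation}\label{freeze}
 |v\cdot(\zeta-z)|\leq|\Phi(z,\zeta)|+C|\zeta-z|^2\leq C|\Phi(z,\zeta)|.
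\end{equation}
Substitute $w=Q(\zeta-z)$, where $Q$ is a unitary matrix with first row $v/|v|$. Then $|w_1|\leq C|\Phi|$. With $R=\operatorname{diam}U$,
\begin{align*}
 \int_{U\sm\ov D}G_a(z,\zeta)\,dV(\zeta)
 &\leq C\int_{|w|\leq R}|w_1|^{-a}|w|^{2-2n}\,dV(w)\\
 &=C\int_0^Rt^{1-a}\,dt\int_{|\theta|=1}|\theta_1|^{-a}\,d\sigma(\theta).
\end{align*}
Both factors are finite because $a<2$. (For the second, $|w_1|^{-a}$ is integrable on the unit ball by Fubini's theorem, hence on the sphere by homogeneity.) The bound does not depend on $z$.

Now fix $\zeta\in U\sm\ov D$, choose $\zeta^*\in bD$ with $|\zeta-\zeta^*|=d(\zeta)$, and put $v=W(\zeta^*,\zeta)$. Again $|v|\geq c$ by \eqref{phi}, and $|z-\zeta^*|\leq2|\zeta-z|$ for all $z\in D$. So \eqref{freeze} holds for all $z\in D$, and the same substitution gives $\int_DG_a(z,\zeta)\,dV(z)\leq C$.

By H\"older's inequality and the first bound,
\[
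 \Bigl(\int_{U\sm\ov D}G_a(z,\zeta)|g(\zeta)|\,dV(\zeta)\Bigr)^p\leq C\int_{U\sm\ov D}G_a(z,\zeta)|g(\zeta)|^p\,dV(\zeta).
\]
Integrate over $z\in D$ and use the second bound.
\end{proof}

From now on $k\geq1$, $1<p<\infty$ and $\var\in W^{k,p}(D)$.

\begin{prop}\label{weighted}
Let $K$ be continuous on $D\times(U\sm\ov D)$ and smooth in $z$. Suppose that for some real $\kappa$ and all $\alpha$,
\begin{equation}\label{type}
 |\pa_z^\alpha K(z,\zeta)|\leq C_\alpha|\Phi(z,\zeta)|^{-\kappa-|\alpha|}|\zeta-z|^{2-2n}.
\end{equation}
Let $f$ be a coefficient of $[\dbar,E]\var$ and put $Kf(z)=\int_{U\sm\ov D}K(z,\zeta)f(\zeta)\,dV(\zeta)$. Then
\[
 \|d^\gamma\pa^\alpha Kf\|_{L^p(D)}\leq C\|\var\|_{W^{k,p}(D)}\qquad\text{if }\gamma\geq0\text{ and }|\alpha|-\gamma<k+1-\kappa.
\]
\end{prop}

\begin{proof}
Put $g=d^{1-k}|f|$. By \eqref{comm} and Lemma \ref{hardy}, $\|g\|_{L^p(U\sm\ov D)}\leq C\|\var\|_{W^{k,p}(D)}$. For $z$ in a compact subset of $D$, each $\pa_z^\alpha K$ is bounded, so we may differentiate under the integral sign. By \eqref{phi}, $d(z)^\gamma d(\zeta)^{k-1}\leq C|\Phi|^{\gamma+k-1}$. Therefore
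\[
 d(z)^\gamma|\pa^\alpha Kf(z)|\leq C\int_{U\sm\ov D}G_a(z,\zeta)g(\zeta)\,dV(\zeta),\qquad a=\kappa+|\alpha|-\gamma-k+1.
\]
The hypothesis says that $a<2$, so Lemma \ref{key} applies.
\end{proof}

For $1\leq q\leq n$ write $H_q\var=u_0+u_1$, where $u_0$ and $u_1$ are the two integrals in \eqref{Hq}. The first is handled by the standard argument.

\begin{prop}\label{newton}
$\|u_0\|_{W^{k+1,p}(D)}\leq C\|\var\|_{W^{k,p}(D)}$.
\end{prop}

\begin{proof}
Let $\Gamma$ be the fundamental solution of the Laplacian on $\C^n$. The function $(\ov\zeta_i-\ov z_i)|\zeta-z|^{-2n}$ is a constant multiple of $\pa_{z_i}\Gamma(z-\zeta)$. So the coefficients of $u_0$ are linear combinations of functions $\pa_{z_i}(\Gamma*g)$, where $g$ is a coefficient of $E\var$ and has compact support in $U$. For $|\alpha|\leq k$ we have $\pa^\alpha(\Gamma*g)=\Gamma*\pa^\alpha g$. By the Calder\'on--Zygmund inequality \cite[Theorem 9.9]{GT}, convolution with $\Gamma$ is bounded from $L^p(U)$ to $W^{2,p}(U)$. Hence $\|\Gamma*g\|_{W^{k+2,p}(U)}\leq C\|g\|_{W^{k,p}(U)}\leq C\|\var\|_{W^{k,p}(D)}$.
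\end{proof}

\begin{proof}[Proof of Theorem \ref{main}\,\textup{(i)}]
Since $d^{1-\beta}$ is bounded on $D$, Proposition \ref{newton} takes care of $u_0$. By \eqref{ker2}, each coefficient of $u_1$ is a finite sum of terms $Kf$, where $f$ is a coefficient of $[\dbar,E]\var$ and
\[
 K=A\Phi^{-j}N,\qquad N=\frac{\ov\zeta_i-\ov z_i}{|\zeta-z|^{2n-2j}},\qquad 1\leq j\leq n-1,
\]
with $A$ as in \eqref{der}. Put $r=|\zeta-z|$, so that $cr^2\leq|\Phi|\leq Cr$. By homogeneity,
\[
 |\pa_z^\alpha N|\leq Cr^{2j+1-2n-|\alpha|}\leq Cr^{2j+1-2n}|\Phi|^{-|\alpha|}.
\]
Leibniz's rule and \eqref{der} now give
\[
 |\pa_z^\alpha K|\leq C|\Phi|^{-j-|\alpha|}r^{2j+1-2n}
 =C\Bigl(\frac{r^2}{|\Phi|}\Bigr)^{j-\frac12}|\Phi|^{-\frac12-|\alpha|}r^{2-2n}.
\]
As $r^2/|\Phi|$ is bounded, \eqref{type} holds with $\kappa=\frac12$. Thus Proposition \ref{weighted} applies whenever $\gamma\geq0$ and $|\alpha|-\gamma<k+\frac12$. Taking $\gamma=0$ and $|\alpha|\leq k$, we obtain
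\begin{equation}\label{unweighted}
 \|H_q\var\|_{W^{k,p}(D)}\leq C\|\var\|_{W^{k,p}(D)}.
\end{equation}
Taking $\gamma=1-\beta$ and $|\alpha|\leq k+1$, which is allowed because $\beta<\frac12$, we obtain the weighted estimate.
\end{proof}

\begin{proof}[Proof of Corollary \ref{solve}]
Split $\var$ by a smooth partition of unity into pieces $\chi\var$. Each piece has $\dbar(\chi\var)=\dbar\chi\wedge\var\in W^{1,p}(D)$. Translate the boundary pieces across $bD$ and mollify all pieces. These operations commute with $\dbar$, so they produce forms $\var_l\in C^\infty(\ov D)$ with $\var_l\to\var$ and $\dbar\var_l\to0$ in $W^{1,p}(D)$. Gong's formula \eqref{homotopy} holds for $\var_l$ \cite[Proposition 2.1]{Go}. By \eqref{unweighted}, $H_q\var_l\to H_q\var$ and $H_{q+1}\dbar\var_l\to0$ in $L^p(D)$. Hence $\var=\dbar H_q\var$ as distributions.
\end{proof}

\section{Estimates for \texorpdfstring{$H_0$}{H0}}

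\begin{proof}[Proof of Theorem \ref{main}\,\textup{(ii)}]
By \eqref{ker1} and \eqref{H0}, $H_0\var$ is a finite sum of terms $Kf$, where $f$ is a coefficient of $[\dbar,E]\var$ and $K=A\Phi^{-n}$. From \eqref{der} and \eqref{phi},
\[
 |\pa_z^\alpha K|\leq C|\Phi|^{-n-|\alpha|}\leq C|\Phi|^{-1-|\alpha|}|\zeta-z|^{2-2n}.
\]
This is \eqref{type} with $\kappa=1$, so Proposition \ref{weighted} applies whenever $\gamma\geq0$ and $|\alpha|-\gamma<k$. The choice $\gamma=0$, $|\alpha|\leq k-1$ shows that $H_0\var\in W^{k-1,p}(D)$. The choice $\gamma=1-\beta$, $|\alpha|\leq k$, allowed because $\beta<1$, gives the weighted estimate.
\end{proof}

\begin{rem}
No $\zeta$-derivative of $W$ beyond the first was used. Theorem \ref{main} therefore holds for every map $W$ with the properties in Proposition \ref{leray}, whether or not it is regularized in the sense of \cite{Go}.
\end{rem}

\begin{thebibliography}{99}

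\bibitem{Ch} D.-C. Chang, \emph{Optimal $L^p$ and H\"older estimates for the Kohn solution of the $\dbar$-equation on strongly pseudoconvex domains}, Trans. Amer. Math. Soc. \textbf{315} (1989), 273--304.

\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic partial differential equations of second order}, Classics in Mathematics, Springer, Berlin, 2001.

\bibitem{Go} X. Gong, \emph{H\"older estimates for homotopy operators on strictly pseudoconvex domains with $C^2$ boundary}, Math. Ann. \textbf{374} (2019), 841--880; arXiv:1702.08872.

\bibitem{GS} P. C. Greiner and E. M. Stein, \emph{Estimates for the $\dbar$-Neumann problem}, Mathematical Notes 19, Princeton University Press, 1977.

\bibitem{HR} G. M. Henkin and A. V. Romanov, \emph{Exact H\"older estimates of the solutions of the $\dbar$-equation}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{35} (1971), 1171--1183.

\bibitem{Ke} N. Kerzman, \emph{H\"older and $L^p$ estimates for solutions of $\dbar u=f$ in strongly pseudoconvex domains}, Comm. Pure Appl. Math. \textbf{24} (1971), 301--379.

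\bibitem{LS} L. Lanzani and E. M. Stein, \emph{The Cauchy integral in $\C^n$ for domains with minimal smoothness}, Adv. Math. \textbf{264} (2014), 776--830; arXiv:1311.5167.

\bibitem{LR} I. Lieb and R. M. Range, \emph{L\"osungsoperatoren f\"ur den Cauchy-Riemann-Komplex mit $C^k$-Absch\"atzungen}, Math. Ann. \textbf{253} (1980), 145--164.

\bibitem{Ov} N. {\O}vrelid, \emph{Integral representation formulas and $L^p$-estimates for the $\dbar$-equation}, Math. Scand. \textbf{29} (1971), 137--160.

\bibitem{Pe} K. Peters, \emph{Solution operators for the $\dbar$-equation on nontransversal intersections of strictly pseudoconvex domains}, Math. Ann. \textbf{291} (1991), 617--641.

\bibitem{Shi} Z. Shi, \emph{Weighted Sobolev $L^p$ estimates for homotopy operators on strictly pseudoconvex domains with $C^2$ boundary}, J. Geom. Anal. \textbf{31} (2021); arXiv:1907.00264.

\bibitem{SY1} Z. Shi and L. Yao, \emph{Sobolev $\frac12$ estimates for $\dbar$ equations on strictly pseudoconvex domains with $C^2$ boundary}, Amer. J. Math.; arXiv:2107.08913 (numbering refers to the arXiv version).

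\bibitem{SY2} Z. Shi and L. Yao, \emph{A solution operator for the $\dbar$ equation in Sobolev spaces of negative index}, arXiv:2111.09245.

\bibitem{Siu} Y.-T. Siu, \emph{The $\dbar$ problem with uniform bounds on derivatives}, Math. Ann. \textbf{207} (1974), 163--176.

\bibitem{St} E. M. Stein, \emph{Singular integrals and differentiability properties of functions}, Princeton University Press, 1970.

\bibitem{Y1} L. Yao, \emph{Sobolev and H\"older estimates for homotopy operators of the $\dbar$-equation on convex domains of finite multitype}, arXiv:2210.15830.

\bibitem{Y2} L. Yao, \emph{A universal $\dbar$ solution operator on nonsmooth strongly pseudoconvex domains}, arXiv:2412.20312.

\end{thebibliography}

\end{document}
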